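\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asp}[thm]{Assumption}
\newtheorem{rek}[thm]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\sa{\mathsf{a}}
\def\sh{\mathsf{s}}
\def\pr{\mathsf{p}}
\def\op{\mathrm{op}}
\def\msc{\mu_{\mathrm{sc}}}
\def\1{\mathbf{1}}
\def\Tr{\operatorname{Tr}}
\def\aut{\operatorname{aut}}
\def\diag{\operatorname{diag}}

\title[Doubly stochastic relaxations of graph matching]{The noise threshold and large-$n$ limit of doubly stochastic relaxations of graph matching}
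\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimization of $\|AX-XB\|$ over doubly stochastic matrices $X$, where $A$ is an $n\times n$ Wigner matrix or Erd\H{o}s--R\'enyi graph and $B$ is a relabeled copy of $A$ with noise level $\sigma$. Guarantees for this convex relaxation of graph matching have required $\sigma$ to be polynomially small in $n$. We show that with the operator norm, it recovers the labeling exactly for $\sigma$ up to order $\log\log\log n/\log\log n$, even if the noise is adversarial. This order is optimal: above it, for every orthogonally invariant norm, the minimizer puts a vanishing fraction of its mass on the true matching.

For the Frobenius norm, we identify the large-$n$ limits of the minimum value and of the empirical coupling defined by the minimizer. They are universal, and are given by a variational problem over couplings of a Gaussian measure indexed by rooted trees.
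\end{abstract}

\maketitle

\section{Introduction}

Many convex programs with random inputs are now understood with great precision. For regularized regression, for example, message passing and Gaussian comparison methods determine both the limiting optimal value and the conditions for recovering a planted signal \cite{BM,TAH}. These methods use that the input has many more random entries than there are unknowns. Much less is known when the unknown is a matrix of the same size as the input.

A basic problem of this second kind is
\begin{equation}\label{eq:relax}
\min_{X\in\cB_n}\|AX-XB\|,\qquad
\cB_n=\{X\in\R^{n\times n}:\ x_{ij}\geq 0,\ X\1=X^*\1=\1\},
\end{equation}
for symmetric matrices $A,B$ and a chosen matrix norm. It is the standard convex relaxation of graph matching \cite{AD,ABK}. There, $\Pi B\Pi^*$ equals $A$ up to noise of relative size $\sigma$, and the goal is to find the permutation matrix $\Pi$. Fan and Ma \cite{FM} put forward (\ref{eq:relax}) with Wigner inputs as a motivating example of a nonlinear model with Kronecker structure. They determined the large-$n$ limit of a linear counterpart, which has a ridge penalty and one linear constraint in place of $\cB_n$.

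We treat (\ref{eq:relax}) itself, without regularization. Set
\[\epsilon_n=\frac{\log\log\log n}{\log\log n}.\]
For a Wigner matrix $A$, we will show with high probability the commutator inequality
\begin{equation}\label{eq:intro1}
\|AX-XA\|_\op\geq c\,\epsilon_n\|X-I\|_\op\qquad\text{for all } X\in\cB_n.
\end{equation}
It implies that (\ref{eq:relax}) with the operator norm, followed by selection of the largest entry of each row, recovers $\Pi$ exactly when $\sigma\leq c\,\epsilon_n$. We will show the matching converse
\begin{equation}\label{eq:intro2}
n^{-1}\langle \widehat X,\Pi\rangle\leq C\epsilon_n/\sigma
\end{equation}
for the minimizer $\widehat X$ under any orthogonally invariant norm. For the Frobenius norm and $\sigma$ not too small, we will show the limit formula
\begin{equation}\label{eq:intro3}
\min_{X\in\cB_n}\|AX-XB\|_F\longrightarrow \min_{x\in\cC}\|\sa x-x\sa\|_F,
\end{equation}
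together with weak convergence of the minimizer. Here $\sa$ is an explicit semicircular operator on a Gaussian space, and $\cC$ is the set of doubly stochastic Hilbert--Schmidt kernels on that space. The results hold for general entry distributions, including Erd\H{o}s--R\'enyi graphs whose average degree is any fixed positive power of $n$.

Earlier guarantees for (\ref{eq:relax}) with Wigner inputs concern the Frobenius norm and Gaussian entries. Araya and Tyagi \cite{AT} treated $\sigma=0$. Varma, Waldspurger, and Massouli\'e \cite{VWM} proved that $\|\widehat X-\Pi\|_F^2=o(n)$ for $\sigma\leq n^{-1-\delta}$, and that this fails for $\sigma\geq n^{-1/2+\delta}$. Massouli\'e, Varma, Vassaux, and Waldspurger \cite{MVVW} extended the positive result to $\sigma=o(n^{-1/2}/\log^4 n)$. Fan, Mao, Wu, and Xu \cite{FMWX} obtained exact recovery for $\sigma\leq c/\log n$ with a different program, in which a ridge penalty replaces the nonnegativity constraints. Our threshold $\epsilon_n$ exceeds all of these levels. Constant noise can be handled by algorithms of other types, based on subgraph counts or iterated vertex signatures \cite{MRT,MWXY,DL}. The value of (\ref{eq:relax}) in the operator norm is also, up to normalization, B\"oker's tree distance between graphs \cite{Boker}, and we determine its order for independent random graphs.

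Our results leave open one well-known question. Simulations suggest that the Frobenius minimizer can be rounded to $\Pi$ even when it is far from $\Pi$, because its small entries are ordered correctly \cite{VWM,MVVW}. The estimates (\ref{eq:intro2}) and (\ref{eq:intro3}) concern averages of entries, and neither prove nor exclude this.

\subsection{Proof ideas}

To each vertex $i$ we attach the vector $\omega_i$ of weighted counts of trees planted at $i$. These counts are asymptotically independent Gaussians. Their Hermite polynomials are again indexed by trees, and multiplication by $A$ acts on them as $\sa=\sh+\sh^*$, where the shift $\sh$ adds an edge at the root. For trees of bounded size this description is due to Jones and Pesenti \cite{JP}; see also \cite{BLM,MW}. We prove a quantitative version for trees with up to $\sqrt{\log n}$ edges.

The description shows where $\epsilon_n$ comes from. The Markov operator $T$ that multiplies each tree with $k$ edges by $e^{-\delta k}$ commutes with $\sa$ up to an error $2\delta$. There are $e^{\Theta(k)}$ trees with $k$ edges, and $n$ points can approximate a Gaussian measure in only about $\log n$ dimensions. So $T$ can be realized as a matrix in $\cB_n$ if its eigenvalues have dropped to $\delta$ by $k\asymp\log\log n$. This requires $\delta\gtrsim\epsilon_n$. The resulting matrix nearly intertwines $A$ and $B$ whether or not they are correlated, and it yields (\ref{eq:intro2}). This use of $T$ is in the spirit of quasicentral approximate units \cite{Voi}. Markov operators also serve as limits of doubly stochastic matrices for graphons \cite{GR,Boker}.

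To prove (\ref{eq:intro1}), we must show that no matrix does better. Suppose a graph Laplacian $L$ with average degree $1$ commutes with $A$ up to an error $\delta$. The constant vector has zero Dirichlet energy under $L$, and we generate many more vectors of low energy by alternating two operations. Taking pairwise products roughly squares the number of vectors and doubles their energy. Applying the unitary $e^{\mathrm{i}tA}$, for a suitable constant $t$, makes the products Gaussian again and adds only $O(\delta)$ to their energy. A final tensor power gives $\exp(c\,\delta^{-1}\log\delta^{-1})$ Gaussian vectors whose average energy is below $1-\sqrt\delta/2$. But a sufficiently large power of $\log n$ such vectors separates all pairs of vertices, which forces the average energy to be nearly $1$. Hence $\delta\gtrsim\epsilon_n$. Repeated enlargement of a family of vertex features also drives the algorithm of Ding and Li \cite{DL}. Here the features appear only in the proof.

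The difficulty in (\ref{eq:intro3}) is compactness. The identity on the Gaussian space is a weak limit of elements of $\cC$ and commutes with $\sa$, so a direct passage to the limit gives the lower bound $0$. We show that if $\|AX-XB\|_F$ is bounded and $X$ has a large correlation $\lambda$ with one normalized kernel, then it has correlation at least $\lambda^2/30$ with another. Iteration contradicts the separation of vertices. Thus every weak limit is a Hilbert--Schmidt kernel.

\subsection{Notation and conventions}

We write $\1$ for the all-ones vector, $|u|$ for the Euclidean norm, $M^*$ for the adjoint, $\langle M,N\rangle=\Tr M^*N$, and $[M,N]=MN-NM$. The operator, Frobenius (or Hilbert--Schmidt), nuclear, and maximum-entry norms are $\|\cdot\|_\op$, $\|\cdot\|_F$, $\|\cdot\|_*$, and $\|\cdot\|_{\max}$. An \emph{invariant norm} on $\R^{n\times n}$ is a norm that depends only on the singular values and equals $1$ on rank-one projections. Every such norm satisfies
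\begin{equation}\label{eq:invariant}
\max\{\|M\|_\op,\ n^{-1}\|M\|_*\|I\|\}\leq\|M\|\leq\|M\|_\op\|I\|.
\end{equation}
On $\R^n$ we set $\langle u,v\rangle_n=n^{-1}u^*v$ and $\|u\|_n^2=n^{-1}\sum_i|u_i|^2$, the latter also when the $u_i$ are vectors. For functions of Gaussian variables, $\langle f,g\rangle$ and $\|f\|$ refer to $L^2$. The semicircle law on $[-2,2]$ is $\msc$.

The constants $C,c>0$ depend only on those in Assumption \ref{asp}, and may change between appearances. We always take $n$ sufficiently large. \emph{With high probability} means with probability at least $1-n^{-c}$. We write $\xi\prec\zeta$ if $\P[|\xi|>n^\alpha\zeta]\leq n^{-D}$ for all fixed $\alpha,D>0$ and large $n$.

\section{Model and main results}\label{sec:model}

\subsection{Noise threshold}

\begin{asp}\label{asp}
Let $q=n^\beta$ for a constant $\beta\in(0,1/2]$.
\begin{enumerate}[(a)]
\item $A\in\R^{n\times n}$ is symmetric, with independent mean-zero entries $(a_{ij})_{i\leq j}$. We have $\E a_{ij}^2=1/n$ for $i<j$. For each $p\geq 2$ there is a constant $C_p$ such that
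\[\E|a_{ij}|^p\leq \frac{C_p}{nq^{p-2}}\qquad\text{for all } i\leq j.\]
\item For a deterministic permutation matrix $\Pi$, the matrix $B'=\Pi B\Pi^*$ also satisfies (a). The pairs $(a_{ij},b'_{ij})_{i\leq j}$ are independent, and $\E(a_{ij}-b_{ij}')^2=\sigma^2/n$ for $i<j$, where $\sigma\in[0,2]$ may depend on $n$.
\end{enumerate}
\end{asp}

The case $\beta=1/2$ gives Wigner matrices with bounded moments of all orders. Independent $A,B$ correspond to $\sigma=\sqrt2$. The assumption also covers centered and scaled adjacency matrices of correlated Erd\H{o}s--R\'enyi graphs with $np(1-p)\geq n^{2\beta}$. For these, (\ref{eq:relax}) may be applied to the raw adjacency matrices, because $\1\1^*-I$ commutes with all of $\cB_n$.

\begin{thm}\label{thm:recovery}
Under Assumption \ref{asp}(a), the following hold with high probability.
\begin{enumerate}[(a)]
\item (Commutator inequality) For every $X\in\cB_n$,
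\[\|X-I\|_\op\leq C\epsilon_n^{-1}\|AX-XA\|_\op.\]
\item (Recovery) For every $B\in\R^{n\times n}$, permutation matrix $\Pi$, and invariant norm $\|\cdot\|$, each $X\in\cB_n$ with $\|AX-XB\|\leq\|A\Pi-\Pi B\|$ satisfies
\[\|X-\Pi\|_\op\leq C\epsilon_n^{-1}\|A-\Pi B\Pi^*\|.\]
In particular, if $\|A-\Pi B\Pi^*\|_\op\leq c\,\epsilon_n$, then for every minimizer of (\ref{eq:relax}) in the operator norm, the entries exceeding $1/2$ are exactly those in the support of $\Pi$.
\end{enumerate}
\end{thm}

In part (b), the matrix $B$ may depend arbitrarily on $A$. Under Assumption \ref{asp}(b) we have $\|A-B'\|_\op\leq3\sigma+n^{-c}$ with high probability (Lemma \ref{lem:wigner}), so exact recovery holds for $\sigma\leq c\,\epsilon_n$. The next theorem shows that $\epsilon_n$ is the correct order.

\begin{thm}\label{thm:converse}
Under Assumption \ref{asp}, the following hold with high probability.
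\begin{enumerate}[(a)]
\item (Spurious solution) There is $X_0\in\cB_n$ with
\[\|AX_0-X_0B\|_\op\leq C\epsilon_n,\qquad \|X_0\|_{\max}\leq n^{-c\epsilon_n}.\]
\item (Overlap) For every invariant norm and every minimizer $\widehat X$ of (\ref{eq:relax}),
\[n^{-1}\langle\widehat X,\Pi\rangle\leq C\epsilon_n/\sigma.\]
\item (Independent inputs) If $A$ and $B$ are independent, then
\[c\,\epsilon_n\leq\min_{X\in\cB_n}\|AX-XB\|_\op\leq C\epsilon_n.\]
\end{enumerate}
\end{thm}

Part (a) with $B=A$ shows that the commutator inequality is sharp up to its constant. For the operator norm, the overlap $n^{-1}\langle\widehat X,\Pi\rangle$ tends to $1$ if $\sigma/\epsilon_n\to0$ and to $0$ if $\sigma/\epsilon_n\to\infty$. No invariant norm has a larger threshold.

\begin{rek}
Theorem \ref{thm:recovery}(b) shows that rounding succeeds for every feasible point whose operator-norm objective is at most that of $\Pi$. This statement fails once $\sigma\geq C'\epsilon_n$ for a large constant $C'$. Indeed, for any permutation matrix $P$, the matrix $(1-\epsilon_n)X_0+\epsilon_nP$ has objective $O(\epsilon_n)$ and has its row maxima on the support of $P$. By Lemma \ref{lem:wigner}(b), the objective at $\Pi$ is at least $\sigma/2$.
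\end{rek}

\subsection{Limit of the least-squares relaxation}

Let $\cT$ be the set of isomorphism classes of finite rooted trees, including the single vertex $\bullet$. For $\tau\in\cT$, let $|\tau|$ be its number of edges and $\aut(\tau)$ its number of root-preserving automorphisms. Let $\tau^+$ be the tree obtained by attaching a new root to the root of $\tau$. Define the \emph{tree polynomials}
\begin{equation}\label{eq:Z}
Z_\tau(i)=\frac{1}{\sqrt{\aut(\tau)}}\sum_{\varphi}\ \prod_{\{u,v\}\in E(\tau)}a_{\varphi(u)\varphi(v)},
\end{equation}
where $\varphi$ ranges over the injections $V(\tau)\to\{1,\ldots,n\}$ sending the root to $i$. The \emph{type} of $i$ is
\[\omega_i^A=(Z_{\tau^+}(i))_{\tau\in\cT}\in\Omega=\R^{\cT},\]
and $\omega_j^B$ is defined from $B$ in the same way.

Equip $\Omega$ with the standard Gaussian product measure $\gamma$. Let $h_m$ be the orthonormal Hermite polynomials. If $m_\upsilon$ children of the root of $\tau$ carry the subtree $\upsilon$, set
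\[H_\tau(\omega)=\prod_{\upsilon\in\cT}h_{m_\upsilon}(\omega_\upsilon).\]
A rooted tree is the same as a finite multiset of rooted trees, so $(H_\tau)_{\tau\in\cT}$ is the full Hermite basis of $L^2(\gamma)$. Define the operators
\[\sh H_\tau=H_{\tau^+}=\omega_\tau,\qquad \sa=\sh+\sh^*.\]
We identify a kernel $x\in L^2(\gamma\otimes\gamma)$ with its integral operator, so that $\|x\|=\|x\|_F$. Set
\[\cC=\Big\{x\in L^2(\gamma\otimes\gamma):\ x\geq0,\ \int x(\cdot,\omega')\,d\gamma(\omega')=\int x(\omega,\cdot)\,d\gamma(\omega)=1\Big\},\]
\begin{equation}\label{eq:limit}
v_*=\inf_{x\in\cC}\|\sa x-x\sa\|_F.
\end{equation}

\begin{thm}\label{thm:limit}
The infimum (\ref{eq:limit}) is attained at a unique $x_*\in\cC$, and $0<v_*\leq\sqrt2$. Suppose Assumption \ref{asp} holds with $\sigma\geq n^{-c}$, for a sufficiently small constant $c>0$. Let $\widehat X$ be any minimizer of (\ref{eq:relax}) in the Frobenius norm. Then, in probability as $n\to\infty$:
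\begin{enumerate}[(a)]
\item (Objective value) $\|A\widehat X-\widehat XB\|_F\to v_*$.
\item (Empirical coupling) For each polynomial $\psi$ in finitely many coordinates of $\Omega\times\Omega$,
\[\frac1n\sum_{i,j=1}^n\widehat x_{ij}\,\psi(\omega_i^A,\omega_j^B)\to\int\psi\,x_*\,d(\gamma\otimes\gamma).\]
\end{enumerate}
If $B'=\rho A+\sqrt{1-\rho^2}\,A'$ for independent GOE matrices $A,A'$, so that $\sigma^2=2(1-\rho)$, then the same holds for $\sigma\geq n^{-1/2+\alpha}$ with any fixed $\alpha>0$.
\end{thm}

Neither $v_*$ nor $x_*$ depends on $\sigma$ or on the entry distributions. In the Gaussian case, the range of $\sigma$ extends down to the transition at $n^{-1/2}$ found in \cite{VWM,MVVW}.

\section{Preliminaries}\label{sec:prelim}

This section collects standard estimates. Section \ref{sec:trees} compares $A$ with the limit operator $\sa$. Section \ref{sec:op} proves Theorems \ref{thm:recovery} and \ref{thm:converse}, and Section \ref{sec:ls} proves Theorem \ref{thm:limit}. If $X=Y\Pi$, then $AX-XB=(AY-YB')\Pi$. We therefore assume from now on that $\Pi=I$.

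\subsection{Truncation and Wigner estimates}

In proving the results of Sections \ref{sec:prelim} and \ref{sec:trees}, we may assume for both $A$ and $B$ that
\begin{equation}\label{eq:bounded}
a_{ii}=0,\qquad |a_{ij}|\leq1/q,\qquad q\leq n^{1/4}.
\end{equation}
Indeed, the moment condition gives $a_{ij}\prec1/q$. Replace $\beta$ by $\beta/2$ and set the diagonal to zero. Truncate the other entries at $1/(4q)$, then center them and restore their variance. For every fixed $D$, with probability $1-n^{-D}$, this changes diagonal entries by at most $1/q$ and the other entries by at most $n^{-D}$. It changes $\E a_{ij}b_{ij}$ by at most $n^{-D}$ for $i\neq j$. The estimates of these two sections are insensitive to such changes, provided that types are computed from the truncated matrices. We adopt this convention. It alters each fixed tree polynomial by a negligible amount, so it does not affect Theorem \ref{thm:limit}(b).

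\begin{lem}\label{lem:wigner}
With high probability, the following hold, and also with $A$ and $B$ exchanged.
\begin{enumerate}[(a)]
\item $\|A\|_\op\leq3$, $\|A-B\|_\op\leq3\sigma+n^{-c}$, and $\|(a_{ij}^2)_{i,j}-n^{-1}\1\1^*\|_\op\leq n^{-c}$.
\item $\|A^2-I\|_{\max}\leq n^{-c}$ and $\|AB-(1-\sigma^2/2)I\|_{\max}\leq n^{-c}$.
\item If $A,B$ are independent, then $|\langle A,PBP^*\rangle|\leq n^{1-c}$ for all permutation matrices $P$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M$ be symmetric, with independent centered entries bounded by $b$, whose variances sum to at most $s^2$ in each row. Then $\P[\|M\|_\op\geq3s+t]\leq ne^{-ct^2/b^2}$ by \cite[Corollary 3.12 and Remark 3.13]{BvH}. This gives (a), using $s=1/q$ and $b=q^{-2}$ for the last claim. Each entry in (b) is a sum of independent terms bounded by $q^{-2}$, with total variance at most $q^{-2}$, so Bernstein's inequality applies. For (c), condition on $B$ with $\|B\|_\op\leq3$. The sum has variance at most $C$ and terms bounded by $2q^{-2}$. Its absolute value exceeds $n/q$ with probability at most $2e^{-cnq}$, which allows a union bound over $P$.
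\end{proof}

\subsection{The shift operator}

Let $\cP_k$ be the span of $\{H_\tau:|\tau|\leq k\}$, and let $\pr_k$ be the orthogonal projection onto it. This is the space of polynomials of weighted degree at most $k$, where $\omega_\tau$ has weight $|\tau|+1$. Hence $\cP_k\cP_l\subset\cP_{k+l}$ and $\sa\cP_k\subset\cP_{k+1}$. Counting plane trees gives $\dim\cP_k\leq4^k$. Gaussian hypercontractivity \cite[Chapter 5]{Janson} gives
\begin{equation}\label{eq:hyper}
\|fg\|\leq3^k\|f\|\|g\|\qquad\text{for } f,g\in\cP_k.
\end{equation}

The operator $\sh$ is an isometry, and its range is the closed span of the coordinates $\omega_\tau$. In particular, every even function lies in $\ker\sh^*$. Let $U_j$ be the orthonormal polynomials of $\msc$, so that $xU_j=U_{j+1}+U_{j-1}$. By induction,
\begin{equation}\label{eq:cheb}
U_j(\sa)f=\sh^jf\qquad\text{for } f\in\ker\sh^*.
\end{equation}
The spaces $\sh^j\ker\sh^*$ for $j\geq0$ are orthogonal and contain all the $H_\tau$. So $\sa$ is a direct sum of copies of multiplication by $x$ on $L^2(\msc)$, and it has no eigenvalues.

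We call a finite orthonormal family of linear forms in $\omega$ a \emph{Gaussian family}. Its members are independent standard Gaussian variables under $\gamma$. By (\ref{eq:cheb}), if $F$ is an orthonormal family of polynomials in $\ker\sh^*$, and $\phi$ is a polynomial with mean $0$ and variance $1$ under $\msc$, then $\phi(\sa)F$ is a Gaussian family.

\subsection{Polynomial approximation}

\begin{lem}\label{lem:approx}
Let $f:\R^d\to\R$ be $1$-Lipschitz, and let $N\geq d$ be even. There is a polynomial $p$ of degree less than $N$ such that for all $u\in\R^d$,
\[|f(u)-p(u)|\leq\frac{Cd}{\sqrt N}\,\big(1+r(u)\big),\qquad r(u)=\Big(\frac{|u|^2}{16N}\Big)^{N/2}.\]
The polynomial $r$ has norm at most $1$ under the standard Gaussian measure. If $f$ is even or odd in a coordinate, then so is $p$.
\end{lem}
\begin{proof}
See Appendix \ref{app:approx}.
\end{proof}

\section{Analysis of tree polynomials}\label{sec:trees}

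Set $k_n=\lfloor\sqrt{\log n}\rfloor$. We use repeatedly that $(Ck_n)^{Ck_n}=n^{o(1)}$. For a set of indices $U$, let $Z_\tau^{(U)}$ be the sum (\ref{eq:Z}) restricted to injections that avoid $U$. Set $Z_{\tau^-}=Z_\upsilon$ if $\tau=\upsilon^+$, and $Z_{\tau^-}=0$ if $\tau$ is not of this form.

\begin{lem}\label{lem:moments}
The following hold uniformly over trees $\tau$, and lists $\tau_1,\ldots,\tau_r$, with at most $5k_n$ edges in total, and over $i\neq j$ outside $U$.
\begin{enumerate}[(a)]
\item $Z_\tau^{(U)}(i)\prec1$ and $Z_\tau^{(U)}(i)-Z_\tau^{(U\cup\{j\})}(i)\prec1/q$.
\item $\E\prod_sZ_{\tau_s}(i)=\int\prod_sH_{\tau_s}\,d\gamma+O(n^{-c})$.
\item $\E\|AZ_\tau-Z_{\tau^+}-Z_{\tau^-}\|_n^2\leq n^{-c}$, and $\E\langle Z_\tau,\1\rangle_n^2\leq n^{-c}$ for $\tau\neq\bullet$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix \ref{app:moments}.
\end{proof}

\subsection{Approximation by the limit operator}

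For a function $f$ on $\Omega$, define its evaluation at the types,
\[Jf=J_Af=(f(\omega_i^A))_{i=1}^n.\]

\begin{prop}\label{prop:transfer}
With high probability, $\|JH_\tau-Z_\tau\|_n\leq n^{-c}$ for all $|\tau|\leq2k_n$, and for all $f,g\in\cP_{k_n}$,
\begin{align}
|\langle Jf,Jg\rangle_n-\langle f,g\rangle|&\leq n^{-c}\|f\|\|g\|,\label{eq:iso}\\
\|AJf-J\sa f\|_n&\leq n^{-c}\|f\|.\label{eq:intertwine}
\end{align}
\end{prop}
\begin{proof}
Expand $H_\tau$ into monomials in the variables $\omega_\upsilon=H_{\upsilon^+}$. The absolute values of the coefficients sum to $n^{o(1)}$. Apply Lemma \ref{lem:moments}(b) to each resulting term of $\E(Z_\tau(i)-H_\tau(\omega_i^A))^2$. The main terms add up to $\int(H_\tau-H_\tau)^2d\gamma=0$, so this expectation is at most $n^{-c}$. There are $n^{o(1)}$ trees with $|\tau|\leq2k_n$. By Lemma \ref{lem:moments}(c) and Markov's inequality, with high probability all of them satisfy
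\[\|JH_\tau-Z_\tau\|_n+\|AZ_\tau-Z_{\tau^+}-Z_{\tau^-}\|_n+\big|\langle Z_\tau,\1\rangle_n-1\{\tau=\bullet\}\big|\leq n^{-c}.\]
Expanding $f$ in the basis $(H_\tau)$ gives (\ref{eq:intertwine}). For (\ref{eq:iso}), write $\langle Jf,Jg\rangle_n=\langle J(fg),\1\rangle_n$, expand $fg\in\cP_{2k_n}$, and use (\ref{eq:hyper}).
\end{proof}

\subsection{Separation of vertices}

Let $\cK_k=\cP_k\otimes\cP_k$ be the space of polynomial kernels of weighted degree at most $k$ in each argument. We call a kernel \emph{bilinear} if $\psi(\omega,\omega')=\sum_{\tau,\upsilon}M_{\tau\upsilon}\omega_\tau\omega'_\upsilon$. In this case $\|\psi\|=\|M\|_F$.

\begin{prop}\label{prop:separation}
Let $\psi\in\cK_{k_n}$ be deterministic and bilinear. Then $\max_i|\psi(\omega_i^A,\omega_i^B)|\prec\|\psi\|$, and with high probability
\[\max_{i\neq j}|\psi(\omega_i^A,\omega_j^B)|\leq C\|\psi\|\log n.\]
These bounds are uniform in $\psi$, and the case $B=A$ is allowed.
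\end{prop}
\begin{proof}
Assume $\|M\|_F=1$. The first claim follows from Lemma \ref{lem:moments}(a). For the second, fix $i\neq j$ and let $U=\{i,j\}$. Write $\widetilde Z$ for the tree polynomials of $B$. For $|\tau|<k_n$, set
\[\xi_\tau=Z_{\tau^+}^{(\{j\})}(i)=\sum_{l\notin U}a_{il}Z_\tau^{(U)}(l),\qquad
\xi'_\tau=\widetilde Z_{\tau^+}^{(\{i\})}(j)=\sum_{l\notin U}b_{jl}\widetilde Z_\tau^{(U)}(l).\]
Lemma \ref{lem:moments}(a) gives $\psi(\omega_i^A,\omega_j^B)-\xi^*M\xi'\prec1/q$.

Condition on the minors of $A$ and $B$ with the indices in $U$ removed. Then $\xi$ and $\xi'$ are independent. Let $\cG_{ij}$ be the event that all $|Z_\tau^{(U)}(l)|\leq q^{1/2}$, that the Gram matrix $(n^{-1}\sum_{l\notin U}Z_\tau^{(U)}(l)Z_\upsilon^{(U)}(l))_{\tau,\upsilon}$ has norm at most $2$, and that the same holds for $\widetilde Z$. It is determined by the minors. By Proposition \ref{prop:transfer} and Lemma \ref{lem:moments}(a), with high probability $\cG_{ij}$ holds for all pairs at once.

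On $\cG_{ij}$, for any fixed vector $y$, the variable $y^*\xi$ is a sum of independent centered terms. These are bounded by $q^{-1/2}n^{o(1)}|y|$ and have total variance at most $2|y|^2$. By Bernstein's inequality, $|y^*\xi|\leq C|y|\sqrt{\log n}$ except with conditional probability $n^{-5}$. The same holds for $\xi'$. Applying this to $\xi'$ and each row of $M$ gives $|M\xi'|\leq C\sqrt{\log n}$. Applying it to $\xi$ with $y=M\xi'$ gives $|\xi^*M\xi'|\leq C\log n$. A union bound over $i,j$ concludes the proof.
\end{proof}

\subsection{Discretization of Markov operators}

A partition of $\Omega$ into sets $\Omega_1,\ldots,\Omega_n$ of measure $1/n$ defines an isometry $V:(\R^n,\|\cdot\|_n)\to L^2(\gamma)$, by $Vu=\sum_iu_i1_{\Omega_i}$.

\begin{lem}\label{lem:partition}
Let $k=\lfloor c_1\log\log n\rfloor$ for a small enough absolute constant $c_1>0$, and let $\eta=(\log n)^{-1/50}$. On the event of Proposition \ref{prop:transfer}, there is such a partition with
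\[\|VJf-f\|\leq\eta\|f\|\qquad\text{for all } f\in\cP_{k+1}.\]
\end{lem}
\begin{proof}
Functions in $\cP_{k+1}$ depend on the $d\leq4^k$ coordinates $u=(\omega_\tau)_{|\tau|\leq k}$. Let $u_i\in\R^d$ be the corresponding part of $\omega_i^A$. Take an even $N\sim(\log n)^{1/4}$. For small $c_1$ we have $d\leq N$, and polynomials of degree $N$ in $u$ belong to $\cP_{k_n}$. Let $f$ be $1$-Lipschitz with $f(0)=0$. Applying (\ref{eq:iso}) to the polynomials $p$ and $r$ of Lemma \ref{lem:approx} gives
\[\Big|\frac1n\sum_if(u_i)-\int f(u)\,d\gamma\Big|\leq\frac{Cd}{\sqrt N}.\]
By Kantorovich duality, we can couple $u$ with a uniform index $\iota$ so that $\E|u_\iota-u|\leq C4^k(\log n)^{-1/8}$. Using one further coordinate of $\omega$ as an independent source of randomness, we realize $\iota$ as a function on $\Omega$. Set $\Omega_i=\{\iota=i\}$.

For $|\tau|\leq k+1$, consider $\Delta=VJH_\tau-H_\tau=H_\tau(u_\iota)-H_\tau(u)$. Let $s=(\log n)^{-1/40}$. On the event $|u_\iota-u|\leq s$, Taylor expansion gives
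\[|\Delta|\leq s\sum_{\alpha\neq0}|\partial^\alpha H_\tau(u)|/\alpha!.\]
The right side has norm at most $2^{k+1}s$, because $\|h_m^{(j)}\|/j!\leq\binom mj$. The complementary event has probability at most $C4^ks^4$. Also $\E\Delta^4\leq C9^k$, by (\ref{eq:hyper}) and (\ref{eq:iso}). Thus $\|\Delta\|\leq C^ks$ by Cauchy--Schwarz. Expanding $f$ in the basis $(H_\tau)$ gives $\|VJf-f\|\leq C^ks\|f\|$, and $C^ks\leq\eta$ for small $c_1$.
\end{proof}

A \emph{Markov operator} is a positivity-preserving bounded operator $T$ on $L^2(\gamma)$ with $T1=T^*1=1$. Let $V_A,V_B$ be the isometries of Lemma \ref{lem:partition} for $A,B$. Then
\[X_T=V_A^*TV_B=\big(n\langle1_{\Omega_i^A},T1_{\Omega_j^B}\rangle\big)_{i,j}\]
belongs to $\cB_n$.

\begin{cor}\label{cor:markov}
Let $k,\eta$ be as in Lemma \ref{lem:partition}. With high probability, for every Markov operator $T$, and for $\|\cdot\|$ equal to either $\|\cdot\|_\op$ or $\|\cdot\|_F$,
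\[\|AX_T-X_TB\|\leq\|[\sa,T]\|+C\|T-\pr_kT\pr_k\|+C\eta\|T\|.\]
\end{cor}
\begin{proof}
Since $V^*V=I$, we have $\|V^*f-Jf\|_n\leq\eta\|f\|$ on $\cP_{k+1}$. Together with (\ref{eq:intertwine}), this gives $\|(AV_A^*-V_A^*\sa)\pr_k\|_\op\leq C\eta$, and likewise for $B$. So for $T'=\pr_kT\pr_k$,
\[\|AV_A^*T'V_B-V_A^*T'V_BB-V_A^*[\sa,T']V_B\|\leq C\eta\|T\|.\]
Replacing $T'$ by $T$ costs $C\|T-T'\|$, as $A$, $B$, and $\sa$ have bounded operator norms.
\end{proof}

\section{Analysis of the operator-norm relaxation}\label{sec:op}

A \emph{Laplacian} is a symmetric matrix $L$ with off-diagonal entries $-w_{ij}\leq0$ and diagonal entries $w_i=\sum_{j\neq i}w_{ij}$. Write $\bar w=n^{-1}\sum_iw_i$ and $w_{\max}=\max_iw_i$. Note that $0\preceq L\preceq2\diag(w)$. Theorem \ref{thm:recovery} follows from the next statement.

\begin{prop}\label{prop:laplacian}
With high probability, every Laplacian satisfies $w_{\max}\leq C\epsilon_n^{-1}\|[A,L]\|_\op$.
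\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:recovery}]
For $X\in\cB_n$, the matrix $L=I-(X+X^*)/2$ is a Laplacian with $w_i=1-x_{ii}$, and $\|[A,L]\|_\op\leq\|[A,X]\|_\op$. The absolute row and column sums of $X-I$ are at most $2w_{\max}$. Hence $\|X-I\|_\op\leq2w_{\max}$, which gives (a). For (b), with $\Pi=I$, write $[A,X]=(AX-XB)+X(B-A)$. By (\ref{eq:invariant}) and $\|X\|_\op=1$, this has operator norm at most $2\|A-B\|$, and (a) applies.
\end{proof}

Sections \ref{subsec:degrees}--\ref{subsec:tensor} prove Proposition \ref{prop:laplacian}. We work on the events of Lemma \ref{lem:wigner} and Proposition \ref{prop:transfer} for $A$.

\subsection{Comparison of degrees}\label{subsec:degrees}

\begin{lem}\label{lem:degrees}
Every Laplacian satisfies $w_{\max}\leq C(\bar w+\|[A,L]\|_\op)$.
\end{lem}
\begin{proof}
Let $t=\|[A,L]\|_\op$ and $M=(a_{ij}^2)_{i,j}$. By Lemma \ref{lem:wigner} and $L\preceq2\diag(w)$,
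\[w_i/2\leq(A^2L)_{ii}\leq(ALA)_{ii}+3t\leq2(Mw)_i+3t.\]
The matrix $M$ is nonnegative with row sums at most $2$. Iterating a fixed number $m$ of times gives $w\leq4^mM^mw+C_mt\1$ entrywise. Write $M=n^{-1}\1\1^*+R$, where $\|R\|_\op\leq n^{-c}$. Then
\[M^m=R^m+\sum_{j=0}^{m-1}M^j\,(n^{-1}\1\1^*)\,R^{m-1-j}.\]
Choose $m>1/c$, so that $\|R^mw\|_\infty\leq n^{-1/2}w_{\max}$. For $l\geq1$ we have $|\langle\1,R^lw\rangle_n|\leq n^{-c}w_{\max}$. Therefore $\|M^mw\|_\infty\leq C\bar w+o(w_{\max})$, and the lemma follows.
\end{proof}

Set $\delta=c_0\epsilon_n$, for a small constant $c_0$ to be chosen. By Lemma \ref{lem:degrees} and scaling, it suffices to show that no Laplacian satisfies
\begin{equation}\label{eq:contradiction}
\bar w=1,\qquad\|[A,L]\|_\op\leq\delta.
\end{equation}
Suppose that $L$ does. The constants $C$ below do not depend on $c_0$, for $n$ large enough given $c_0$.

The weights $\nu(i,j)=w_{ij}/n$ form a probability measure on the pairs $i\neq j$. For $u=(u_i)_{i=1}^n$ with values in a Euclidean space, define the energy
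\[\cE(u)=\tfrac12\,\E_\nu|u_i-u_j|^2.\]
For scalar $u$, this is $\langle u,Lu\rangle_n$. Lemma \ref{lem:degrees} gives $\|L\|_\op\leq2w_{\max}\leq C$, so
\begin{equation}\label{eq:continuity}
|\cE(u)-\cE(u')|\leq C\|u-u'\|_n(\|u\|_n+\|u'\|_n).
\end{equation}
For an orthonormal family $F=(f_1,\ldots,f_d)$ of polynomials on $\Omega$, let $e(F)=d^{-1}\sum_a\cE(Jf_a)$.

\subsection{Gaussian families of low energy}

\begin{lem}\label{lem:gaussianize}
There are polynomials $\phi_1,\phi_2$ of degree at most $1/\delta$, depending only on $\delta$, with the following property. For any orthonormal family $F\subset\ker\sh^*\cap\cP_{k_n/2}$, the families $\phi_1(\sa)F$ and $\phi_2(\sa)F$ are Gaussian, and
\[\min_{j=1,2}e(\phi_j(\sa)F)\leq e(F)+C\delta.\]
\end{lem}
\begin{proof}
Fix $t>0$ with $\int\cos(tx)\,d\msc=0$, namely half of a positive zero of the Bessel function of order $1$. Let $\alpha=\int\cos^2(tx)\,d\msc\in(0,1)$. Take the Taylor polynomials of $\cos(tx)$ and $\sin(tx)$ of degree $\lfloor1/\delta\rfloor$, and normalize them to have mean $0$ and variance $1$ under $\msc$. This defines $\phi_1$ and $\phi_2$, and the two families are Gaussian by (\ref{eq:cheb}).

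On $[-3,3]$, these polynomials are within $C\delta$ of $\cos(tx)/\sqrt\alpha$ and $\sin(tx)/\sqrt{1-\alpha}$. For $f\in F$ and $u=Jf$, repeated use of (\ref{eq:intertwine}) gives $\|J\phi_j(\sa)f-\phi_j(A)u\|_n\leq\delta$. Then by (\ref{eq:continuity}),
\begin{align*}
\alpha\,\cE(J\phi_1(\sa)f)+(1-\alpha)\,\cE(J\phi_2(\sa)f)
&\leq\cE(\cos(tA)u)+\cE(\sin(tA)u)+C\delta\\
&=\langle u,e^{-\mathrm{i}tA}Le^{\mathrm{i}tA}u\rangle_n+C\delta\ \leq\ \cE(u)+C\delta.
\end{align*}
The last step uses $\|e^{-\mathrm{i}tA}Le^{\mathrm{i}tA}-L\|_\op\leq t\|[A,L]\|_\op$. Now average over $f\in F$.
\end{proof}

\begin{lem}\label{lem:square}
Let $G\subset\cP_k$ be a Gaussian family of size $d$, where $8\leq d\leq\delta^{-5}$ and $k\delta^{-20}\leq k_n/2$. There is an orthonormal family $F\subset\ker\sh^*$ of size $\binom d2$ and weighted degree at most $k\delta^{-20}$, depending only on $G$ and $\delta$, with
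\[e(F)\leq2\,\frac{d+2}{d-1}\,e(G)+C\delta.\]
\end{lem}
\begin{proof}
Define $\Phi_{ab}(u)=u_au_b/|u|$ on $\R^d$, with $\Phi_{ab}(0)=0$. If $u$ and $v$ meet at angle $\theta$, then
\[\sum_{a,b}(\Phi_{ab}(u)-\Phi_{ab}(v))^2=|u|^2+|v|^2-2|u||v|\cos^2\theta\leq2|u-v|^2.\]
Indeed, the difference of the two sides of the inequality is $(|u|-|v|)^2+2|u||v|(1-\cos\theta)^2$. Thus $(\Phi_{ab})_{a<b}$ is a $1$-Lipschitz map. Under the Gaussian measure, $\|\Phi_{ab}\|^2=1/(d+2)$ for $a<b$.

Let $p_{ab}$ approximate $\Phi_{ab}$ as in Lemma \ref{lem:approx}, with $N$ the largest even integer not exceeding $\delta^{-20}$. Set $f_{ab}=p_{ab}(G)/\|p_{ab}(G)\|$. The polynomial $p_{ab}$ is odd in $u_a$ and in $u_b$, and even in the other coordinates. So $F=(f_{ab})_{a<b}$ is orthonormal and consists of even functions, which lie in $\ker\sh^*$. By Lemma \ref{lem:approx} and (\ref{eq:iso}), the function $(p_{ab}-\Phi_{ab})(G)$ and its image under $J$ both have norm at most $C\delta^5$. Hence
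\[\|Jf_{ab}-\sqrt{d+2}\,J\Phi_{ab}(G)\|_n\leq\delta.\]
The Lipschitz property gives $\sum_{a<b}\cE(J\Phi_{ab}(G))\leq d\,e(G)$. The claim follows from (\ref{eq:continuity}).
\end{proof}

We now iterate these lemmas. Start from the Gaussian family $G_0=(U_a(\sa)1)_{a=1}^8$. Since $L\1=0$, we have $LU_a(A)\1=[L,U_a(A)]\1$, and so $e(G_0)\leq C\delta$. Given $G_m$ of size $d_m<\delta^{-5}$, apply Lemma \ref{lem:square} and then Lemma \ref{lem:gaussianize}. This gives a Gaussian family $G_{m+1}$ with
\[d_{m+1}=\binom{d_m}2\geq\frac{d_m^2}4,\qquad e(G_{m+1})\leq2\Big(1+\frac3{d_m-1}\Big)e(G_m)+C\delta.\]
It follows that $d_m\geq4\cdot2^{2^m}$ and $e(G_m)\leq C2^m\delta$. Stop at the first $m$ with $d_m\geq\delta^{-5}$. Then $d_m\leq\delta^{-10}$, so $2^m\leq C\log(1/\delta)$. The family $G=G_m=(g_1,\ldots,g_d)$ satisfies
\begin{equation}\label{eq:lowenergy}
d\geq\delta^{-5},\qquad e(G)\leq C\delta\log(1/\delta).
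\end{equation}
All polynomials used here and in the next subsection have weighted degree at most $\delta^{-C(m+1)}$. This is $(\log n)^{o(1)}$, because $1/\delta\leq\log\log n$. So the degree conditions of the two lemmas and of Proposition \ref{prop:transfer} are met.

\subsection{Proof of Proposition \ref{prop:laplacian}}\label{subsec:tensor}

Let $v_i=G(\omega_i^A)/\sqrt d\in\R^d$, and write $v_i=|v_i|\hat v_i$ with $|\hat v_i|=1$. For an even integer $k$ with $2\leq k\leq1/\delta$,
\[\int\big((|G|^2/d)^{k/2}-1\big)^2d\gamma\leq\prod_{j=0}^{k-1}(1+2j/d)-1\leq2k^2/d\leq2\delta^3.\]
So by (\ref{eq:iso}),
\begin{equation}\label{eq:unit}
\|v^{\otimes k}-\hat v^{\otimes k}\|_n\leq\delta,\qquad\|v-\hat v\|_n\leq\delta,
\end{equation}
where the second bound follows from the case $k=2$. By (\ref{eq:lowenergy}) and (\ref{eq:continuity}), there is a constant $C_1\geq1$ with
\[1-\E_\nu[\hat v_i^*\hat v_j]=\cE(\hat v)\leq C_1\delta\log(1/\delta).\]
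Let $k$ be the largest even integer not exceeding $1/(4C_1\delta)$. Jensen's inequality gives
\[1-\cE(\hat v^{\otimes k})=\E_\nu[(\hat v_i^*\hat v_j)^k]\geq\big(1-C_1\delta\log(1/\delta)\big)^k\geq\delta^{1/2}.\]

Let $F$ be the family of the $D=\binom dk$ products of $k$ distinct members of $G$. It is orthonormal and consists of even functions. Each product, divided by $d^{k/2}$, occurs $k!$ times among the coordinates of $v^{\otimes k}$. Hence $(k!D/d^k)\,e(F)\leq\cE(v^{\otimes k})$. Since $k!D/d^k\geq1-k^2/d$, the bounds (\ref{eq:unit}) and (\ref{eq:continuity}) give $e(F)\leq1-\delta^{1/2}+C\delta$. One more application of Lemma \ref{lem:gaussianize} yields a Gaussian family $G'$ of size $D$ with
\begin{equation}\label{eq:upper}
e(G')\leq1-\delta^{1/2}+C\delta.
\end{equation}
Choose $c_0=1/(16C_1)$. We have $D\geq(d/k)^k\geq\delta^{-4k}$ and $k\geq1/(8C_1\delta)$. Also $\log(1/\delta)\geq\frac12\log\log\log n$. Therefore
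\[\log D\geq\frac{\log(1/\delta)}{2C_1\delta}\geq4\log\log n.\]

The family $G'$ depends on $L$ only through $m+1$ choices between $\phi_1$ and $\phi_2$. So it belongs to a deterministic list of $2^{m+1}\leq\log n$ families. For each of them, consider the bilinear kernel
\[\psi(\omega,\omega')=\frac1D\sum_{g\in G'}g(\omega)g(\omega'),\qquad\|\psi\|=D^{-1/2}\leq(\log n)^{-2}.\]
With high probability, Proposition \ref{prop:separation} with $B=A$ holds for all these kernels. This event does not depend on $L$. On it, $K_{ij}=\psi(\omega_i^A,\omega_j^A)$ satisfies $|K_{ij}|\leq C/\log n$ for $i\neq j$. By (\ref{eq:iso}), we also have $n^{-1}\sum_i(K_{ii}-1)^2\leq3/D$. Using $\bar w=1$ and $w_{\max}\leq C$, we obtain
\[e(G')=\frac1n\sum_iw_iK_{ii}-\E_\nu K_{ij}\geq1-\frac C{\log n}.\]
This contradicts (\ref{eq:upper}). So (\ref{eq:contradiction}) is impossible, and the proposition follows.\qed

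\subsection{Proof of Theorem \ref{thm:converse}}

For (a), let $k$ be as in Lemma \ref{lem:partition}, and now set $\delta=k^{-1}\log\log\log n\asymp\epsilon_n$. Define
\[TH_\tau=e^{-\delta|\tau|}H_\tau.\]
This is the product of the Ornstein--Uhlenbeck operators with correlation $e^{-\delta(|\upsilon|+1)}$ in the coordinates $\omega_\upsilon$, so it is a Markov operator. Since $T\sh=e^{-\delta}\sh T$ and $T=T^*$, we have $\|[\sa,T]\|_\op\leq2\delta$. Also $\|T-\pr_kT\pr_k\|_\op\leq e^{-\delta k}\leq\epsilon_n$. Corollary \ref{cor:markov} shows that $X_0=X_T$ satisfies the first bound. Every coordinate has correlation at most $\rho=e^{-\delta}$, so hypercontractivity gives $\langle f,Tg\rangle\leq\|f\|_{L^{1+\rho}}\|g\|_{L^{1+\rho}}$. Hence the entries of $X_0$ are at most $n^{1-2/(1+\rho)}\leq n^{-c\epsilon_n}$.

For (b), any $X\in\cB_n$ satisfies
\begin{equation}\label{eq:traceidentity}
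\langle AX-XB,A-B\rangle=\langle X,A^2-2AB+B^2\rangle.
\end{equation}
By Lemma \ref{lem:wigner}(b), the right side is $\sigma^2\Tr X+O(n^{1-c})$. Lemma \ref{lem:wigner}(a) then gives
\begin{equation}\label{eq:trace}
\sigma^2\,n^{-1}\Tr X\leq(3\sigma+n^{-c})\,n^{-1}\|AX-XB\|_*+Cn^{-c}.
\end{equation}
For a minimizer $\widehat X$, comparison with $X_0$ and (\ref{eq:invariant}) show that
\[n^{-1}\|A\widehat X-\widehat XB\|_*\leq\|AX_0-X_0B\|/\|I\|\leq\|AX_0-X_0B\|_\op\leq C\epsilon_n.\]
This proves (b) for $\sigma\geq\epsilon_n$, and the claim is trivial otherwise.

For (c), it remains to prove the lower bound. Let $X\in\cB_n$ and $R=AX-XB$. Then $[A,XX^*]=RX^*-XR^*$ and $XX^*\in\cB_n$. If $\|R\|_\op\leq c\,\epsilon_n$ for a small $c$, Theorem \ref{thm:recovery}(a) gives $\|XX^*-I\|_\op\leq0.01$. So every row has $\max_jx_{ij}\geq\sum_jx_{ij}^2\geq0.99$. These large entries lie in distinct columns and define a permutation matrix $P$ with $\|X-P\|_\op\leq0.02$. Then $\|A-PBP^*\|_\op\leq1/2$. This is impossible, since Lemma \ref{lem:wigner}(b--c) gives $\|A-PBP^*\|_F^2=(2+o(1))n$.\qed

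\section{Analysis of the least-squares relaxation}\label{sec:ls}

For $X\in\cB_n$ and a polynomial kernel $\psi$, set
\[\ell_X(\psi)=\frac1n\sum_{i,j}x_{ij}\psi(\omega_i^A,\omega_j^B)=\langle X,M_\psi\rangle,\qquad M_\psi=\big(n^{-1}\psi(\omega_i^A,\omega_j^B)\big)_{i,j}.\]
Thus $\ell_X$ is the expectation under a probability measure on $\Omega\times\Omega$.

Let $\psi\in\cK_{k_n-1}$. Restricting $J_A,J_B$ to $\cP_{k_n}$, we have $M_\psi=J_A\psi J_B^*$. On the event of Proposition \ref{prop:transfer} for $A$ and $B$, it follows that $\|M_\psi\|_F\leq(1+n^{-c})\|\psi\|$. Moreover, the matrix $AM_\psi-M_\psi B-M_{[\sa,\psi]}$ has operator norm at most $Cn^{-c}\|\psi\|$ and rank $n^{o(1)}$. Since $\|X\|_\op=1$ and $\langle X,AM_\psi-M_\psi B\rangle=\langle AX-XB,M_\psi\rangle$, we get
\begin{equation}\label{eq:dual}
|\ell_X([\sa,\psi])|\leq\big((1+n^{-c})\|AX-XB\|_F+n^{-c}\big)\|\psi\|
\end{equation}
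for all such $\psi$ and all $X\in\cB_n$.

\subsection{A bound on the limiting density}

We first show that every polynomial kernel is bilinear up to a commutator.

\begin{lem}\label{lem:bilinear}
For each $\psi\in\cK_k$, there are $\psi^\flat,\chi\in\cK_{k+3}$, with $\psi^\flat$ bilinear, such that
\[\psi=\psi^\flat+[\sa,\chi],\qquad\|\psi^\flat\|\leq5\|\psi\|,\qquad\|\chi\|\leq4\|\psi\|.\]
\end{lem}
\begin{proof}
Every polynomial kernel of the form $\sh y\sh^*$ is bilinear. With $Q=I-\sh\sh^*$, write
\[\psi=(I-Q)\psi(I-Q)+\psi Q+Q\psi(I-Q).\]
The first term is bilinear. The second term $y=\psi Q$ satisfies $y\sh=0$. Using this and $\sh^*\sh=I$,
\[[\sa,\sh y]=y+\sh^2y-\sh y\sh^*,\qquad
[\sa,\sh^2y\sh^*]=\sh^3y\sh^*+\sh y\sh^*-\sh^2y-\sh^2y(\sh^*)^2.\]
Adding these identities gives
\[y=\sh^2y(\sh^*)^2-\sh^3y\sh^*+[\sa,\ \sh y+\sh^2y\sh^*].\]
The same decomposition applies to the adjoint of the third term. The norm bounds follow by counting terms.
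\end{proof}

\begin{prop}\label{prop:compact}
Fix $\alpha>0$ and a polynomial kernel $\psi$. With probability tending to $1$, every $X\in\cB_n$ with $\|AX-XB\|_F\leq3/2$ and $\Tr X\leq n^{1-\alpha}$ satisfies
\[|\ell_X(\psi)|\leq308\,\|\psi\|.\]
\end{prop}
\begin{proof}
Assume $\psi\in\cK_k$ and $\|\psi\|=1$. Define deterministic bilinear kernels by
\[\psi_0=\psi^\flat/5,\qquad\psi_{m+1}=(\psi_m^2)^\flat/15,\]
where the square is taken pointwise. A bilinear kernel with coefficient matrix $M$ has fourth moment $3\int|M\omega'|^4d\gamma\leq9\|M\|_F^4$. By induction, $\|\psi_m\|\leq1$ and $\|\psi_m^2\|\leq3$. Let $m_*$ be the least integer with $2^{2^{m_*}}\geq(\log n)^2$. For $m\leq m_*$, the weighted degree of $\psi_m$ is at most $2^m(k+6)=O(\log\log n)$.

Set $\lambda_m=|\ell_X(\psi_m)|$. By (\ref{eq:dual}), $|\ell_X([\sa,\chi])|\leq2\|\chi\|$ for all kernels $\chi$ that arise. By Jensen's inequality, $\ell_X(\psi_m^2)\geq\lambda_m^2$. Hence Lemma \ref{lem:bilinear} gives
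\[\lambda_{m+1}\geq(\lambda_m^2-24)/15.\]
If $\lambda_0\geq60$, then $\lambda_{m+1}\geq\lambda_m^2/30$ at every step, and so $\lambda_{m_*}\geq30(\log n)^2$. On the other hand, Proposition \ref{prop:separation} applied to $\psi_{m_*}$ gives
\[\lambda_{m_*}\leq C\log n+n^{\alpha/2}\cdot n^{-1}\Tr X\leq C\log n+1.\]
Therefore $\lambda_0<60$, and $|\ell_X(\psi)|\leq5\lambda_0+8\leq308$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

The constant kernel $1\in\cC$ has commutator $\omega_\bullet-\omega_\bullet'$, so $v_*\leq\sqrt2$. Each $x\in\cC$ is a Markov operator, and $\|x-\pr_kx\pr_k\|_F\to0$ as $k\to\infty$. So Corollary \ref{cor:markov} gives, with high probability,
\begin{equation}\label{eq:limsup}
\|A\widehat X-\widehat XB\|_F\leq v_*+o(1)\leq3/2.
\end{equation}
In particular, $\|A\widehat X-\widehat XB\|_*\leq2\sqrt n$.

We next check the trace condition of Proposition \ref{prop:compact}. If $\sigma\geq n^{-c}$ for a small enough $c$, then (\ref{eq:trace}) gives $\Tr\widehat X\leq n^{1-c'}$ for some $c'>0$. In the Gaussian case, $A-B=\sigma W$ for a GOE matrix $W$, and
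\[A^2-2AB+B^2=\sigma[A,W]+\sigma^2W^2.\]
Bernstein's inequality shows that the entries of $[A,W]$ and of $W^2-I$ are $\prec n^{-1/2}$. So (\ref{eq:traceidentity}) gives $\sigma^2\Tr\widehat X\leq\sigma n^{1/2+\alpha/2}$ with high probability. For $\sigma\geq n^{-1/2+\alpha}$, this is $\Tr\widehat X\leq n^{1-\alpha/2}$.

Thus Proposition \ref{prop:compact} applies to all minimizers in both cases. Enumerate the finite rational combinations of the kernels $H_\tau\otimes H_\upsilon$. By a diagonal argument, there are integers $r_n\to\infty$ and events $\cG_n$ of probability tending to $1$ with the following property. On $\cG_n$, the estimates (\ref{eq:iso}), (\ref{eq:dual}), and (\ref{eq:limsup}) hold, and every minimizer satisfies $|\ell_{\widehat X}(\psi)|\leq308\|\psi\|$ for the first $r_n$ kernels in the enumeration.

Along any subsequence of $n$, choose arbitrary outcomes in $\cG_n$ and arbitrary minimizers. Along a further subsequence, $\ell_{\widehat X}$ converges on every $H_\tau\otimes H_\upsilon$, and hence on every polynomial kernel. The limit is a linear functional of norm at most $308$. So there is $x\in L^2(\gamma\otimes\gamma)$ with
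\[\ell_{\widehat X}(\psi)\to\langle x,\psi\rangle\qquad\text{for all polynomial kernels }\psi.\]
We have $\langle x,\psi^2\rangle\geq0$ for all such $\psi$. Polynomials are dense in $L^4(\gamma\otimes\gamma)$, so $x\geq0$. By (\ref{eq:iso}), $\ell_{\widehat X}(f\otimes1)=\langle J_Af,\1\rangle_n\to\int f\,d\gamma$, and likewise for $1\otimes f$. Hence $x\in\cC$. Since $\langle x,[\sa,\psi]\rangle=\langle[\sa,x],\psi\rangle$, passing to the limit in (\ref{eq:dual}) and using (\ref{eq:limsup}) gives
\[v_*\leq\|[\sa,x]\|_F\leq\liminf\|A\widehat X-\widehat XB\|_F\leq\limsup\|A\widehat X-\widehat XB\|_F\leq v_*.\]
So $x$ attains the infimum (\ref{eq:limit}).

If a Hilbert--Schmidt operator $y$ commutes with $\sa$, then so does $y^*y$. An eigenspace of $y^*y$ with positive eigenvalue would be finite-dimensional and invariant under $\sa$. As $\sa$ has no eigenvalues, we must have $y=0$. It follows that $v_*>0$, and that $x\mapsto\|[\sa,x]\|_F^2$ is strictly convex. So the minimizer $x_*$ is unique, and every subsequential limit above equals $x_*$. The convergence in (a) and (b) therefore holds uniformly on $\cG_n$, and hence in probability.\qed

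\appendix

\section{Polynomial approximation}\label{app:approx}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Let $\xi\in\R^d$ have independent coordinates with density proportional to $(\sin(x/4)/x)^4$. This density is even, has finite variance, and has Fourier transform supported in $[-1,1]$. Set $\Lambda=\sqrt N/16$ and $\tilde f(u)=\E f(u+\sqrt d\,\xi/\Lambda)$. Then $|f-\tilde f|\leq Cd/\Lambda$. For a unit vector $e$, the derivative $\partial_e\tilde f$ is bounded by $1$ and has Fourier support in the ball of radius $\Lambda$. Bernstein's inequality for band-limited functions gives $|\partial_e^N\tilde f|\leq\Lambda^{N-1}$. So the Taylor polynomial $p$ of $\tilde f$ at $0$, of degree $N-1$, satisfies
\[|\tilde f(u)-p(u)|\leq\frac{\Lambda^{N-1}|u|^N}{N!}\leq\frac1\Lambda\Big(\frac{3\Lambda|u|}{N}\Big)^N\leq\frac{r(u)}\Lambda.\]
Both steps preserve parity in each coordinate. Finally, a standard Gaussian $u$ has $\E|u|^{2N}=\prod_{j<N}(d+2j)\leq(3N)^N$, so $\|r\|\leq1$.
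\end{proof}

\section{Moments of tree polynomials}\label{app:moments}

Here we prove Lemma \ref{lem:moments}. The method is the diagram expansion of \cite{BLM,JP}, with the dependence on the size of the trees made explicit.

Expand the expectation of a product of tree polynomials rooted at $i$, having $m=O(k_n)$ edges in total. Group the tuples of injections by the pattern of coincidences among their labels. There are at most $m^m=n^{o(1)}$ patterns. For a given pattern, the union of the embedded trees is a connected simple graph. Suppose it has $v$ vertices other than $i$, and $e\geq v$ edges, covered $m_1,\ldots,m_e$ times. The pattern contributes zero unless all $m_l\geq2$. In that case, by (\ref{eq:bounded}), its contribution is bounded in absolute value by
\begin{equation}\label{eq:pattern}
n^{v-e}q^{-\sum_l(m_l-2)}\leq1.
\end{equation}

\begin{proof}[Proof of (a)]
By (\ref{eq:pattern}), $\E Z_\tau^{(U)}(i)^p\leq n^{o(1)}$ for each fixed even $p$. This gives the first claim.

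The difference in the second claim is the sum over injections whose image contains $j$. In its $p$-th moment, one further vertex of the union is pinned at $j$, and there are at most $m$ choices of this vertex. With $b=e-v+1$, the bound (\ref{eq:pattern}) becomes $n^{-b}q^{-\sum_l(m_l-2)}$. We can separate $i$ from $j$ in the union by deleting $b$ edges: the $e-v$ edges outside a spanning tree, and one edge of that tree. Each of the $p$ embedded trees connects $i$ to $j$, so it uses one of these edges. Hence $\sum_l(m_l-2)\geq p-2b$, and the contribution is at most $(q^2/n)^bq^{-p}\leq q^{-p}$. The $p$-th moment is thus at most $n^{o(1)}q^{-p}$.
\end{proof}

\begin{proof}[Proof of (b)]
By (\ref{eq:pattern}), up to an error $n^{o(1)}/q$, we may keep only the patterns in which the union is a tree and every edge is covered twice. Before normalization, each of these contributes $1+O(m^2/n)$.

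In such a pattern, an embedded tree that covers an edge also covers the path from that edge to the root. So each branch at the root of the union is the image of exactly two whole branches, which belong to two different trees $\tau_s$. These patterns therefore correspond to perfect matchings of the root branches of $\tau_1,\ldots,\tau_r$, with no pair inside a single $\tau_s$, together with an isomorphism for each pair. Since $\aut(\tau)=\prod_\upsilon m_\upsilon!\aut(\upsilon)^{m_\upsilon}$, the normalization cancels the choices of isomorphisms. What remains is the number of matchings of isomorphic branches, divided by $\prod_{s,\upsilon}\sqrt{m_\upsilon(\tau_s)!}$. This equals $\int\prod_sH_{\tau_s}d\gamma$, by the diagram formula for products of Hermite polynomials \cite[Chapter 3]{Janson}.
\end{proof}

\begin{proof}[Proof of (c)]
We use the following observation. Consider a sum over injective labelings of $k$ free vertices of a simple graph, none of them isolated. Suppose each term is a product of independent centered variables, one for each edge of the image. Terms with different images of the edge set are orthogonal, and each image arises from at most $k!$ labelings. So the second moment of the sum is at most $k!$ times the sum of the second moments of its terms.

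Let $k=|\tau|$. If $k\geq1$, the observation gives $\E\langle Z_\tau,\1\rangle_n^2\leq(k+1)!/n$.

Let $o$ be the root of $\tau$. The entry $(AZ_\tau)(i)$ is a sum over injections $\varphi$ of $\tau$, with the extra factor $a_{i\varphi(o)}$. Those that avoid $i$ give exactly $Z_{\tau^+}(i)$. Since $a_{ii}=0$, the remaining terms have $\varphi(u)=i$ for some vertex $u\neq o$. Fix $u$, so that there are $k$ free vertices.

If $u$ is not adjacent to $o$, each term involves $k+1$ distinct edges, and the second moment is at most $k!/n$. If $u$ is adjacent to $o$, write the doubled edge as
\[a_{i\varphi(o)}^2=(a_{i\varphi(o)}^2-1/n)+1/n.\]
The sum arising from the first summand has second moment at most $k!/q^2$. In the sum arising from the second, the edge $\{o,u\}$ is deleted. If $o$ has another child, no free vertex is isolated, and the second moment is at most $k!/n$. Otherwise $\tau=\upsilon^+$, the label $\varphi(o)$ has $n-k$ possible values, and the sum equals $(1-k/n)Z_\upsilon(i)$. Summing over $u$ and using $\E Z_\upsilon(i)^2\leq n^{o(1)}$ completes the proof.
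\end{proof}

\end{document}
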